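\documentclass[letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{tikz-cd}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\mult}{mult}

\title[Isotriviality via Hodge norms]{Isotriviality of smooth families of
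general type via an estimate for Hodge norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wei and Wu that the moduli map of a
log smooth family of klt pairs of log general type defines a fibration of
general type in the sense of Campana. It follows that such a family is
isotrivial over a special base and satisfies the generalized
Kebekus--Kov\'acs conjecture. A pointwise estimate for Hodge norms takes the
place of Hodge modules, canonical extensions and the comparison of
compactified families.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a smooth complex quasi-projective variety and let
$f\colon (U,D)\to V$ be a projective morphism with connected fibers of
dimension $n$. Throughout, $D$ is a $\Q$-divisor with normal crossing support
and coefficients in $[0,1)$, both $U$ and all strata of $D$ are smooth over
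$V$, and the fibers of $f$ are pairs of log general type. Their canonical
models exist \cite{BCHM} and form a stable family \cite[Theorem 4.2]{HMX18}.
This gives a morphism $\mu\colon V\to\fM$ to a projective coarse moduli space
of stable pairs \cite[Theorem 1.1 and \S6]{KP17}. The \emph{variation} of $f$
is $\Var(f)=\dim\mu(V)$.

Choose a smooth projective compactification $Y$ of $V$, with simple normal
crossing boundary $E$, to which $\mu$ extends. Let $s\colon Y\to M$ be the
Stein factorization of the extension, so that $\dim M=\Var(f)$, and write
$\bar\kappa(V)=\kappa(Y,K_Y+E)$. The purpose of this paper is to give a
simpler proof of the following results of Wei and Wu \cite{WW20}.

\begin{theorem}\label{T:KK}
If $\bar\kappa(V)\ge0$, then $\Var(f)\le\bar\kappa(V)$. If
$\bar\kappa(V)=-\infty$, then $\Var(f)<\dim V$.
\end{theorem}

\begin{theorem}\label{T:iso}
The fibration $s\colon(Y,E)\to M$ is of general type. In particular,
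$\Var(f)=0$ whenever $V$ is special.
\end{theorem}

Campana's terminology is recalled in \S\ref{SS:orb}. We also recover the
refined Viehweg--Zuo sheaf of \cite{WW20}. Denote by $\cB$ the saturation of
the image of $s^*\Omega_M$ in $\Omega_Y(\log E)$.

\begin{theorem}\label{T:VZ}
If $\Var(f)>0$, then for some $N>0$ the sheaf $\Sym^{[N]}\cB$ contains a line
bundle $\cA$ with $\kappa(\cA)\ge\Var(f)$.
\end{theorem}

For families of canonically polarized manifolds, Theorem \ref{T:KK} was
conjectured by Kebekus and Kov\'acs \cite{KK08} and Theorem \ref{T:iso} goes
back to a conjecture of Campana \cite{Cam11}. Taji \cite{Taj16} settled this
case, building on Viehweg--Zuo \cite{VZ02}, Jabbusch--Kebekus
\cite{JK11a,JK11b} and Campana--P\u{a}un \cite{CP15}. Families of maximal
variation with fibers of general type were treated by Popa and Schnell
\cite{PS17}, and their analogue for pairs in \cite{WW23}; both papers use
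Hodge modules. After \cite{WW20}, Taji \cite{Taj20} proved isotriviality over
special bases for smooth families of varieties with good minimal models. The
recent preprint \cite{OAI26} proves the related reverse logarithmic Kodaira
inequality, using variations of mixed Hodge structure and the algebraicity of
period images.

\begin{remark}
As explained in the introduction of \cite{WW20}, Theorem \ref{T:KK} extends to
coefficients in $[0,1]$ when a relative good minimal model exists generically:
one replaces $D$ by $(1-\epsilon)D$ and uses \cite[Lemma 3.1]{WW23}. That
reduction is independent of how Theorem \ref{T:KK} is proved.
\end{remark}

The proofs in \cite{WW20} and \cite{Taj20} compactify several families over
$Y$, over a cover of $M$, and over a variety dominating both. They then
compare the extended Higgs sheaves attached to these families. We work instead
with a single function on the tangent bundle of an open subset of $M$. It
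leads directly to the following statement, from which the three theorems above
are deduced in \S\ref{SS:deduce}.

\begin{theorem}\label{T:main}
Assume $\Var(f)>0$, and let
$\tilde s\colon(\tilde Y,\tilde E)\to(\tilde M,\Delta)$ be a neat model of
$s$. Then $\Sym^N_{\cC}\Omega_{\tilde M}(\log\Delta)$ contains an ample line
bundle for some $N>0$.
\end{theorem}

Here is the idea. On a stable family over a cover of $M$, take a relative
pluricanonical form that vanishes over an ample divisor, and let $e$ be a root
of it. Let $\nu_k(\xi)$ be the Hodge norm of the $k$-th Higgs derivative of
$e$ in the direction $\xi$. For the last $k$ with $\nu_k\not\equiv0$, the
function $\log\nu_k$ is plurisubharmonic, so it only has to be bounded from
above along divisors. The ratio $\nu_k/\nu_0$ does not change under
generically finite covers of the fibers, and may therefore be computed on the
log smooth family $f$. There it is bounded in terms of any smooth
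representative of the Kodaira--Spencer class, \emph{however the root cover
degenerates} (Proposition \ref{P:key}). Along divisors of $M$ that are not
reached by $V$, it is bounded by the Schwarz lemma.

We share with \cite{WW20} three outside inputs: the moduli theory and
positivity of stable pairs, the criterion of Campana--P\u{a}un and Taji, and
Campana's additivity theorem. They are stated where they are used. From Hodge
theory we need only classical facts about smooth projective families. No
Hodge structure is extended across a divisor, and $f$ is never compactified.

Several ideas below are borrowed. Iterating connecting homomorphisms is due to
Kov\'acs \cite{Kov96}. The root cover, the comparison map $\phi$ of
\S\ref{SS:key}, and the use of the last nonzero iterate are due to Viehweg and
Zuo \cite{VZ02,Zuo00}. Finsler metrics built from iterated Kodaira--Spencer
maps appear in \cite{Sch12,TY15,BPW22,Den22}, and extending metrics by the
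Schwarz lemma to obtain bigness is used in \cite{BC20}. That the Higgs
iterates acquire no poles along the discriminant of the root cover is known,
in the language of canonical extensions, from \cite{VZ02,PS17,WW20,OAI26}.
Our contribution is the uniform estimate of Proposition \ref{P:key} and its
use on $M$.

\subsection*{Structure of the paper}
Section \ref{S:orb} recalls orbifold bases and reduces everything to Theorem
\ref{T:main}. Section \ref{S:Hodge} introduces the functions $\nu_k$ and
proves the estimate. Section \ref{S:geo} constructs them on $M$, and Section
\ref{S:VZ} proves Theorem \ref{T:main}. The letter $C$ denotes a positive
constant that may change from line to line.

\section{Neat models of fibrations}\label{S:orb}

\subsection{Orbifold bases in the sense of Campana}\label{SS:orb}
Let $s\colon Y\to M$ be a surjective morphism with connected fibers between
smooth projective varieties, and let $E$ be a reduced simple normal crossing
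divisor on $Y$. For a prime divisor $P\subset M$ put
\[
m_P=\inf\{\mult_G s^*P \;:\; G\not\subset E \text{ a prime divisor with } s(G)=P\},
\]
where $\inf\emptyset=\infty$. The \emph{orbifold base} of $s$ is the pair
$(M,\Delta)$ with $\Delta=\sum_P(1-1/m_P)P$. The fibration is \emph{neat} if
$\Delta$ has simple normal crossing support and $E$ contains every divisor
whose image has codimension at least two.

Any fibration $s\colon(Y,E)\to M$ onto a normal projective variety has a
\emph{neat model}. This is a neat fibration
$\tilde s\colon(\tilde Y,\tilde E)\to(\tilde M,\Delta)$ together with
compatible birational morphisms $u\colon\tilde Y\to Y$ and $\tilde M\to M$
such that $u^{-1}(E)\subset\tilde E$ and $u_*\tilde E=E$; see
\cite[\S10]{JK11a} and \cite[Proposition 4.2]{Taj16}. In particular
$\kappa(K_{\tilde Y}+\tilde E)=\kappa(K_Y+E)$.

\begin{definition}
The fibration $s$ is \emph{of general type} if $K_{\tilde M}+\Delta$ is big on
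a neat model. The variety $Y\setminus E$ is \emph{special} if no log smooth
model of it has a fibration of general type onto a base of positive dimension.
\end{definition}

Let $(M,\Delta)$ be the base of a neat fibration. Choose a finite Galois cover
$\gamma\colon M'\to M$, with $M'$ smooth, such that $m_P$ divides $\gamma^*P$
whenever $m_P<\infty$; Kawamata's covering trick provides one. In local
coordinates adapted to $\Delta$, let $d_i$ be the coefficient of $\{x_i=0\}$.
The forms $\gamma^*(x_i^{-d_i}dx_i)$ are a local frame of a vector bundle
$\Omega_\gamma$ on $M'$, the orbifold cotangent bundle. The sheaf
$\Sym^N_\cC\Omega_M(\log\Delta)$ consists of the Galois invariant sections of
$\Sym^N\Omega_\gamma$ \cite[\S2]{Taj16}.

\begin{theorem}[{\cite[Theorem 5.2]{Taj16}; see also \cite{CP15} and \cite[\S7]{CP19}}]\label{T:CP}
If $\Sym^N_\cC\Omega_M(\log\Delta)$ contains an ample line bundle for some
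$N>0$, then $K_M+\Delta$ is big.
\end{theorem}

\begin{theorem}[{\cite[Theorem 6.3]{Cam11}}]\label{T:add}
If $s\colon(Y,E)\to(M,\Delta)$ is neat and of general type, then for very
general $x\in M$,
\[
\kappa(Y,K_Y+E)=\kappa(Y_x,K_{Y_x}+E|_{Y_x})+\dim M.
\]
\end{theorem}

\subsection{Deducing the main theorems from Theorem \ref{T:main}}\label{SS:deduce}

\begin{proof}[Proof of Theorems \ref{T:iso} and \ref{T:KK}]
Both are trivial when $\Var(f)=0$. Otherwise Theorems \ref{T:main} and
\ref{T:CP} show that $s$ is of general type, and so $V$ is not special. This
proves Theorem \ref{T:iso}.

Now apply Theorem \ref{T:add} to a neat model. If $\bar\kappa(V)\ge0$, the
fiber term is nonnegative, so $\bar\kappa(V)\ge\dim M=\Var(f)$. If
$\Var(f)=\dim V$, the fiber is a point, so $\bar\kappa(V)=\dim V\neq-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:VZ}]
Let $\cH\subset\Sym^N_\cC\Omega_{\tilde M}(\log\Delta)$ be ample. Its local
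sections pull back to symmetric differentials with at most logarithmic poles
along any divisor of $\tilde Y$. A prime divisor $G\not\subset\tilde E$
dominates either $\tilde M$ or a divisor $P=\{x_1=0\}$. In the second case
$\mult_G\tilde s^*P\ge m_P$, so the pullback of $x_1^{1/m_P-1}dx_1$ is bounded
near a general point of $G$. In neither case is there a pole along $G$. Hence
$\tilde s^*\cH\subset\Sym^N\Omega_{\tilde Y}(\log\tilde E)$.

The line bundle $\cA=(u_*\tilde s^*\cH)^{\vee\vee}$ is then contained in
$\Sym^N\Omega_Y(\log E)$, and $\kappa(\cA)\ge\kappa(\cH)=\Var(f)$. It lies in
$\Sym^N\cB$ generically. As $\cB$ is a subbundle in codimension one, it lies
in $\Sym^{[N]}\cB$.
\end{proof}

\section{Hodge norms of Higgs iterates}\label{S:Hodge}

\subsection{Notation and classical facts}\label{SS:nu}
Let $g\colon Z\to W$ be a smooth projective morphism of relative dimension $n$
between smooth varieties. Its fibers may be disconnected. For $\xi\in T_wW$,
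the Higgs field of $R^ng_*\bbC$ gives maps
\[
\theta_\xi\colon H^{n-k,k}(Z_w)\to H^{n-k-1,k+1}(Z_w),
\]
and these commute with one another as $\xi$ varies in $T_wW$. Given a nonzero
$e\in H^0(Z,\Omega^n_{Z/W})$, define continuous functions on the total space
$TW$ by
\[
\nu_k(\xi)=\Big|\int_{Z_w}\theta_\xi^ke\wedge\overline{\theta_\xi^ke}\,\Big|^{1/2},
\qquad k\ge0 .
\]
Then $\nu_k(c\xi)=|c|^k\nu_k(\xi)$, the function $\nu_0$ depends only on $w$,
and $\nu_k=0$ for $k>n$.

Let $\omega$ be any K\"ahler form on a neighborhood of $Z_w$ in $Z$. Cup
product with its class commutes with $\theta_\xi$ and kills $e$, so
$\theta_\xi^ke$ is primitive. By the Hodge--Riemann relations, $\nu_k(\xi)$ is
the $L^2$ norm of the harmonic representative of $\theta^k_\xi e$. Harmonic
forms minimize the norm, so
\begin{equation}\label{E:min}
\nu_k(\xi)^2\le\int_{Z_w}|\beta|_\omega^2\,\frac{\omega^n}{n!}
\end{equation}
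for every smooth Dolbeault representative $\beta$ of $\theta_\xi^ke$.

Suppose that $g$ has connected fibers and that $Z'\to W'$ is a second such
family. Let $Z'\to Z$ be a morphism over $\eta\colon W'\to W$ that is
generically finite of degree $d$ on each fiber. Pullback is a morphism of
variations of Hodge structure, so the functions $\nu_k'$ attached to the
pullback of $e$ satisfy
\begin{equation}\label{E:funct}
\nu'_k(\xi)=\sqrt d\;\nu_k(\eta_*\xi).
\end{equation}

\begin{lemma}\label{L:classical}
Let $k$ be the largest integer with $\nu_k\not\equiv0$.
\begin{enumerate}
\item The function $\log\nu_k$ is plurisubharmonic on $TW$.
\item There is a constant $C$ such that
$\nu_k(\varphi'(0))\le C\,\nu_0(\varphi(0))$ for every holomorphic map
$\varphi$ from the unit disc to $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
The classes $\theta_\xi^ke$ lie in the polarized variation given by primitive
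cohomology, and $\nu_k$ is their Hodge norm.

(1) We have $\theta_\xi^{k+1}e=0$ for all $\xi$. Differentiating in $\xi$ and
using commutativity gives $\theta_\zeta\theta_\xi^ke=0$ for all
$\xi,\zeta\in T_wW$. So along a holomorphic disc $t\mapsto\xi(t)$ in $TW$, the
classes $\varsigma(t)=\theta^k_{\xi(t)}e$ form a holomorphic section of a
Hodge bundle that is killed by the Higgs field. By Griffiths' formula
\cite[Theorem 5.2]{Gri70}, the curvature of that bundle in the direction
$\varsigma$ is
$\|\theta\varsigma\|^2-\|\theta^*\varsigma\|^2=-\|\theta^*\varsigma\|^2\le0$.
Hence $\log\|\varsigma\|$ is subharmonic.

(2) The Schwarz lemma for period maps (\cite[Theorem 9.1]{GS69},
\cite[(3.17)]{Sch73}) bounds the operator norm of $\theta_{\varphi'(0)}$ by a
constant depending only on the period domain. Apply this $k$ times.
\end{proof}

\subsection{The estimate on a log smooth family}\label{SS:key}
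Write $D=\sum a_iD_i$ with $0<a_i<1$, and fix a Hermitian metric on $V$.
Consider a commutative diagram
\[
\begin{tikzcd}
Z\arrow[r,"\pi"]\arrow[d,"g"'] & U\arrow[d,"f"]\\
W\arrow[r,"\psi"] & V
\end{tikzcd}
\]
with $g$ and $e$ as in \S\ref{SS:nu}. Assume that $\psi$ is \'etale, that $g$
has connected fibers, and that each $Z_w\to U_{\psi(w)}$ is generically
finite. Assume also that
\begin{itemize}
\item[(a)] every divisor $a_i\pi^*D_i$ is integral;
\item[(b)] for some $m>0$ with $mD$ integral, $e^{\otimes m}$ is the pullback
of a section $\sigma$ of $\sO(m(K_{U_W/W}+D_W))$, where $U_W=U\times_VW$.
\end{itemize}

\begin{prop}\label{P:key}
For every relatively compact open set $B\subset V$ there is a constant $C$
such that
\[
\nu_k(\xi)\le C\,|\psi_*\xi|^k\,\nu_0(w)
\]
for all $k$, all $w\in\psi^{-1}(B)$ and all $\xi\in T_wW$.
\end{prop}

We stress that $B$ need not be contained in the image of $\psi$.

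\begin{proof}
We first make two choices on $U$. Let $\omega_0$ be a K\"ahler form, let
$\lambda_i$ be the section defining $D_i$, and give $\sO(D_i)$ a smooth
metric. For small $\delta>0$,
\[
\omega=\omega_0+\delta\sum_i\sqrt{-1}\,\partial\bar\partial|\lambda_i|^{2(1-a_i)}
\]
is the usual cone metric over a neighborhood of $\bar B$. It is K\"ahler off
$D$. In local coordinates adapted to $D$ it is comparable to
$\sum_j|z_j|^{-2a_j}\sqrt{-1}\,dz_j\wedge d\bar z_j$, where $a_j$ is the
coefficient of $\{z_j=0\}$ in $D$. Thus smooth forms, logarithmic vector
fields, and sections of $m(K+D)$ all have locally bounded $\omega$-norm. By
(a), each $\pi^*|\lambda_i|^{2(1-a_i)}$ is a smooth function, so $\pi^*\omega$
extends to a smooth closed semipositive form on $Z$ over $\psi^{-1}(B)$.

Next, since $f$ is log smooth, $T_U(-\log D)\to f^*T_V$ is surjective. Choose
a $C^\infty$ splitting. For $\zeta\in T_yV$, apply $\bar\partial$ along $U_y$
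to the lift of $\zeta$. The result is a smooth $(0,1)$-form $v_\zeta$ with
values in $T_{U_y}(-\log D)$, which represents the Kodaira--Spencer class of
$\zeta$. By compactness,
\begin{equation}\label{E:KS}
|v_\zeta|_\omega\le C|\zeta|\qquad\text{for } y\in B,\ \zeta\in T_yV .
\end{equation}

Now fix $w\in\psi^{-1}(B)$ and $0\ne\xi\in T_wW$, and put $\zeta=\psi_*\xi$
and $F=U_{\psi(w)}$. We construct a representative of $\theta_\xi^ke$. For
this step, restrict both families to a small disc through $w$, with a
coordinate $t$ such that $\xi=\partial/\partial t$. Let
$L=\Omega^n_{U/V}(\log D)$. By (b) and the inequalities $a_i<1$, we may regard
$e$ as a holomorphic section of $\pi^*L$ that vanishes along
$\pi^{-1}(\Supp D)$. Pullbacks of logarithmic forms have at most simple poles
along this divisor. Pulling back and multiplying by $e$ therefore gives
holomorphic maps
\[
\phi\colon\pi^*\big(\Omega^j_U(\log D)\otimes L^{-1}\big)\longrightarrow\Omega_Z^j .
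\]
They commute with $dt\wedge{}$. Hence they map the exact sequence
\[
0\to\Omega_F^{j-1}(\log D)\xrightarrow{\,dt\wedge\,}\Omega_U^j(\log D)|_F
\to\Omega_F^j(\log D)\to0,
\]
twisted by $L^{-1}$ and pulled back to $Z_w$, to the exact sequence
\[
0\to\Omega_{Z_w}^{j-1}\xrightarrow{\,dt\wedge\,}\Omega^j_Z|_{Z_w}\to\Omega^j_{Z_w}\to0 .
\]
Up to sign, the connecting map of the first sequence is contraction with
$v_\zeta$, and that of the second is $\theta_\xi$ \cite[\S10.2]{Voi02}. The
section $1$ of $\Omega^n_F(\log D)\otimes L^{-1}=\sO_F$ is sent to $e$. So
$\pm\theta_\xi^ke$ is represented by the smooth form
$\beta=\phi\big(\pi^*(v_\zeta^k\ctr1)\big)$, where $v_\zeta^k\ctr{}$ denotes
$k$-fold contraction. On the dense open subset of $Z_w$ where $\pi$ is a local
isomorphism to $F\setminus\Supp D$, this form is simply $v_\zeta^k\ctr e$.
There, by \eqref{E:KS},
\[
|\beta|_{\pi^*\omega}\le C|\zeta|^k\,|e|_{\pi^*\omega},
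\]
with $C$ independent of $w$ and $\xi$.

Finally, take a K\"ahler form $\omega_Z$ on $Z$ and apply \eqref{E:min} to
$\omega_\epsilon=\pi^*\omega+\epsilon\,\omega_Z$. Enlarging a metric decreases
the pointwise norm of a form, so
\[
\nu_k(\xi)^2\le C^2|\zeta|^{2k}\int_{Z_w}|e|^2_{\pi^*\omega}\,\frac{\omega_\epsilon^n}{n!}.
\]
The function $|e|_{\pi^*\omega}=\pi^*|\sigma|_\omega^{1/m}$ is bounded on
$Z_w$. As $\epsilon\to0$, the integral therefore tends to
$\int_{Z_w}|e|^2_{\pi^*\omega}(\pi^*\omega)^n/n!=\nu_0(w)^2$.
\end{proof}

\section{Geometric construction}\label{S:geo}

From now on $p=\Var(f)>0$. We replace $s$ by the neat model in Theorem
\ref{T:main} and $f$ by its pullback to $\tilde Y\setminus\tilde E$, and we
drop the tildes. Thus $M$ is smooth and projective of dimension $p$, the
generic fiber of $s$ is geometrically irreducible, and $\mu$ is the composite
of $s|_V$ with a morphism $M\to\fM$ that is generically finite onto its image.
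Fix an effective ample divisor $H$ on $M$.

\subsection{A root of a pluricanonical form}\label{SS:root}
We use three facts about stable families.
\begin{itemize}
\item[(i)] Some finite surjective cover of $\fM$ is induced by a stable family
(\cite[Theorem 16.6]{LMB00}, \cite[\S6]{KP17}).
\item[(ii)] If $h\colon(X,\Gamma)\to S$ is a stable family of maximal
variation over a smooth projective variety, with klt general fiber, then
$K_{X/S}+\Gamma$ is big \cite[Theorem 8.1 and Corollary 8.3]{KP17}.
\item[(iii)] For such a family and any reduced simple normal crossing divisor
$\Sigma_S$ on $S$, the pair $(X,\Gamma+h^*\Sigma_S)$ is log canonical. This is
inversion of adjunction; see \cite[Theorem 4.54]{Kol23}.
\end{itemize}

By (i), there are a smooth projective variety $S$, a generically finite
surjection $\rho\colon S\to M$, and a stable family
$h\colon(X,\Gamma)\to S$ whose moduli map is $S\to M\to\fM$. It has maximal
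variation. Its general fiber is the canonical model of a fiber of $f$, and so
is klt. By (ii) and Kodaira's lemma, for some sufficiently divisible $m$ there
is a nonzero section
\[
\sigma\in H^0\big(X,\sO_X(m(K_{X/S}+\Gamma))\big)
\quad\text{divisible by the equation of } h^*\rho^*H .
\]
We take $mD$ integral. All of this persists when $S$ is replaced by a smooth
projective generically finite cover.

Adjoin an $m$-th root $e$ of $\sigma$ to the function field of the geometric
generic fiber of $h$, and take a smooth projective model mapping to that
fiber. Because the fiber is klt, the pullback of $\sigma$ has poles of order
less than $m$ \cite[Proposition 5.20]{KM98}. So $e$ is a regular $n$-form.
Replace $S$ by a cover over whose function field these objects are defined,
and spread them out. We obtain a reduced divisor
$\Sigma\supset\Supp(\Delta+H)$ on $M$ such that, with
$M^\circ=M\setminus\Sigma$ and $S^\circ=\rho^{-1}(M^\circ)$:
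\begin{itemize}
\item $S^\circ\to M^\circ$ is finite \'etale, and $(X,\Gamma)$ is klt over
$S^\circ$;
\item there is a smooth projective family $Z\to S^\circ$ with connected fibers
and a morphism $Z\to X$ over $S$ that is generically finite on each fiber;
\item there is $e\in H^0(Z,\Omega^n_{Z/S^\circ})$ such that $e^{\otimes m}$ is
the pullback of $\sigma$.
\end{itemize}
After blowing up $S$ outside $S^\circ$, we may also assume that
$\Sigma_S=\rho^{-1}(\Sigma)$ is a simple normal crossing divisor.

Let $\nu_k^S$ be the functions attached to $e$ and $Z\to S^\circ$. Let $\nu_k$
be those attached to $e$ and the composite $Z\to M^\circ$, which is again
smooth and projective. If $\xi\in T_xM^\circ$ has lifts $\xi_b\in T_bS^\circ$,
then
\begin{equation}\label{E:sum}
\nu_k(\xi)^2=\sum_{b\in\rho^{-1}(x)}\nu_k^S(\xi_b)^2 .
\end{equation}

\subsection{Comparison with the log smooth family}

\begin{lemma}\label{L:compare}
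For every relatively compact open set $B\subset V$ there is a constant $C$
such that
\[
\nu_k(s_*\zeta)\le C\,|\zeta|^k\,\nu_0(s(y))
\]
for all $y\in B\cap s^{-1}(M^\circ)$ and all $\zeta\in T_yV$.
\end{lemma}

\begin{proof}
The variety $R=V\times_MS^\circ$ is \'etale over $V$. It is irreducible,
because the generic fiber of $s$ is geometrically irreducible. Let $K$ be an
algebraic closure of $\bbC(R)$. The pair $(X,\Gamma)_K$ and the canonical
model of $(U,D)_K$ define the same $K$-point of $\fM$, so they are isomorphic.
A pair and its canonical model have the same log pluricanonical forms. Thus
$\sigma$ becomes a section of $m(K_{U_K}+D_K)$, and we get a generically
finite rational map $Z_K\dashrightarrow U_K$.

Choose a smooth projective variety $Z'_K$, generically finite over $Z_K$, on
which this map becomes a morphism and every $D_i$ pulls back to a divisor
divisible by $m$. To do so, adjoin $m$-th roots of finitely many local
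equations of the $D_i$ and resolve. Spreading out gives an \'etale morphism
$W\to R$ and a family $Z'\to W$ mapping to both $Z$ and $U$. After shrinking
$W$, this family and the pullback of $e$ satisfy the hypotheses of
\S\ref{SS:key}. Proposition \ref{P:key} and \eqref{E:funct} give
\[
\nu_k^S\big((s_*\zeta)_b\big)\le C|\zeta|^k\,\nu_0^S(b)
\]
for all $(y,b)\in R$ in the image of $W$ with $y\in B$, and all
$\zeta\in T_yV$. That image is dense in $R$, so by continuity the inequality
holds for every $(y,b)\in R$ with $y\in B$. Now square it and use
\eqref{E:sum}.
\end{proof}

\subsection{Growth of the root}
Let $P$ be a component of $\Sigma$. By a \emph{chart along $P$} we mean local
coordinates $x_1,\dots,x_p$ on $M$, centered at a point of $P$, in which
$\Sigma=P=\{x_1=0\}$.

\begin{lemma}\label{L:growth}
In a chart along $P$, the function $\nu_0^2\,|x_1|^{-2\alpha-2}$ is locally
integrable for every $\alpha<\frac1m\mult_PH$.
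\end{lemma}

\begin{proof}
Put $c=\mult_PH$ and $\epsilon=c/m-\alpha>0$. Logarithmic forms on the chart
pull back to logarithmic forms on $(S,\Sigma_S)$. Hence
\[
\tau=x_1^{-c}\,\sigma\otimes
\Big(\frac{dx_1}{x_1}\wedge dx_2\wedge\dots\wedge dx_p\Big)^{\otimes m}
\]
is a holomorphic section of $m(K_X+\Gamma+h^*\Sigma_S)$ over the chart. The
pair $(X,\Gamma+h^*\Sigma_S)$ is log canonical by (iii), and it is klt where
$x_1\neq0$. On a log resolution, $\tau$ therefore has poles of order at most
$m$, with equality only along divisors on which $x_1$ vanishes. So the measure
$|x_1|^{2\epsilon}|\tau|^{2/m}$ has finite mass over each compact subset of
the chart. Up to a constant factor, $\nu_0(x)^2$ equals
$\sum_{\rho(b)=x}\int_{X_b}|\sigma|^{2/m}$. The lemma now follows from
Fubini's theorem.
\end{proof}

\section{Construction of the Viehweg--Zuo sheaf on the orbifold base}\label{S:VZ}

Let $k$ be the largest integer with $\nu_k\not\equiv0$ on $TM^\circ$. Fix a
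rational number $\epsilon>0$ so small that
\[
A=\tfrac1mH-\epsilon\Sigma
\]
is ample.

\subsection{The bound along a divisor}
In a chart along a component $P$ of $\Sigma$, and for a tangent vector
$\xi=\sum\xi_j\,\partial/\partial x_j$ at a point $x$ with $x_1\ne0$, put
\[
|\xi|_\Delta=|x_1|^{1/m_P-1}|\xi_1|+|\xi_2|+\dots+|\xi_p| .
\]

\begin{prop}\label{P:bound}
Let $\alpha=\mult_PA$. In a chart along $P$ centered at a general point of
$P$, we have
\[
\nu_k(\xi)\le C\,|x_1|^{\alpha}\,|\xi|_\Delta^k
\]
for all $x$ near the origin with $x_1\neq0$, and all $\xi\in T_xM$.
\end{prop}

\begin{proof}
We first show that, near the origin,
\begin{equation}\label{E:ratio}
\nu_k(\xi)\le C\,|\xi|_\Delta^k\,\nu_0(x).
\end{equation}

Suppose $m_P=\infty$. By homogeneity we may assume that $|\xi|_\Delta$ equals
a fixed small number. Then
\[
t\longmapsto\big(x_1\exp(t\xi_1/x_1),\ x_2+t\xi_2,\ \dots,\ x_p+t\xi_p\big)
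\]
maps the unit disc into $M^\circ$ and has derivative $\xi$ at $0$. So
\eqref{E:ratio} follows from Lemma \ref{L:classical}(2).

Suppose $m_P<\infty$. By definition, some prime divisor $G\not\subset E$
dominates $P$ and has multiplicity $m_P$ in $s^*P$. A general point of $P$ is
the image of a point of $G\cap V$ at which $G$ is smooth over $P$ and which
lies on no other component of $s^*P$. Near that point there are coordinates on
$V$ in which
\[
s(y)=(y_1^{m_P},y_2,\dots,y_p).
\]
Every $\xi$ based near the origin is then of the form $s_*\zeta$, where
$\zeta$ is based in this coordinate neighborhood and
$|\zeta|\le C|\xi|_\Delta$. So \eqref{E:ratio} follows from Lemma
\ref{L:compare}.

Now fix $x$ and $\xi$, and extend $\xi$ as a constant vector field in the
chart. By Lemma \ref{L:classical}(1), $x'\mapsto\nu_k(\xi(x'))^2$ is
plurisubharmonic. Apply the mean value inequality on the polydisc $Q$ with
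center $x$ and radii $(|x_1|/2,r,\dots,r)$, where $r$ is small and fixed. The
volume of $Q$ is a constant times $|x_1|^2$, and $|x_1'|$ is comparable to
$|x_1|$ on $Q$. Using \eqref{E:ratio}, we get
\[
\nu_k(\xi)^2\le C\,\frac{|\xi|_\Delta^{2k}}{|x_1|^2}\int_Q\nu_0^2
\le C\,|x_1|^{2\alpha}\,|\xi|_\Delta^{2k}\int_Q\nu_0^2\,|x_1'|^{-2\alpha-2}.
\]
The last integral is bounded independently of $x$ by Lemma \ref{L:growth}.
\end{proof}

\subsection{From the bound to symmetric differentials}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $\gamma\colon M'\to M$ and $\Omega_\gamma$ be as in \S\ref{SS:orb}, and
let $T_\gamma$ be the total space of the dual bundle. Over $M^\circ$ it is the
pullback of $TM^\circ$, so $\nu_k$ defines a function on that part of
$T_\gamma$. Over a chart along $P$, the norm $|\cdot|_\Delta$ is comparable to
a smooth Hermitian norm on $T_\gamma$.

Choose $\ell>0$ with $\ell A$ integral, and let $a$ be a local equation of
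$\ell A$. It has no zeros or poles on $M^\circ$. By Lemma
\ref{L:classical}(1), the function
\[
\Phi_a=\ell\log\nu_k-\log|a|
\]
is plurisubharmonic on $T_\gamma$ over $M^\circ$. By Proposition
\ref{P:bound}, it is locally bounded above near every point of $T_\gamma$
outside an analytic subset of codimension at least two. It therefore extends
uniquely to a plurisubharmonic function on $T_\gamma$ over the whole domain of
$a$ \cite{GR56}. The extension is not identically $-\infty$, and it satisfies
$\Phi_a(c\xi)=\Phi_a(\xi)+\ell k\log|c|$.

Let $\bbP\to M'$ be the bundle of lines in $T_\gamma$. Write $\Lambda$ for the
class of $\sO_\bbP(1)$ and $A_\bbP$ for the pullback of $A$. Evaluated on
local generators of $\sO_\bbP(-1)$, the functions $\Phi_a$ are the local
weights of a singular metric with semipositive curvature on
$\sO_\bbP(\ell k)\otimes\sO_\bbP(-\ell A_\bbP)$. Hence $k\Lambda-A_\bbP$ is
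pseudo-effective. Since $\gamma^*A$ is ample, $\Lambda+jA_\bbP$ is ample for
$j\gg0$. It follows that
\[
(jk+1)\Lambda=j(k\Lambda-A_\bbP)+(\Lambda+jA_\bbP)
\]
is big. By Kodaira's lemma, $\Sym^N\Omega_\gamma\otimes\gamma^*\sO_M(-H)$ has
a nonzero section for some $N>0$. The product of its Galois conjugates is
nonzero and invariant. With $d=\deg\gamma$, this product gives an inclusion
\[
\sO_M(dH)\subset\Sym_\cC^{dN}\Omega_M(\log\Delta).\qedhere
\]
\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[BPW22]{BPW22} B.~Berndtsson, M.~P\u{a}un and X.~Wang, \emph{Algebraic
fiber spaces and curvature of higher direct images}, J. Inst. Math. Jussieu
\textbf{21} (2022).

\bibitem[BCHM10]{BCHM} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan,
\emph{Existence of minimal models for varieties of log general type}, J. Amer.
Math. Soc. \textbf{23} (2010).

\bibitem[BC20]{BC20} Y.~Brunebarbe and B.~Cadorel, \emph{Hyperbolicity of
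varieties supporting a variation of Hodge structure}, Int. Math. Res. Not.
(2020).

\bibitem[Cam11]{Cam11} F.~Campana, \emph{Orbifoldes g\'eom\'etriques
sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes
compactes}, J. Inst. Math. Jussieu \textbf{10} (2011).

\bibitem[CP15]{CP15} F.~Campana and M.~P\u{a}un, \emph{Orbifold generic
semi-positivity: an application to families of canonically polarized
manifolds}, Ann. Inst. Fourier \textbf{65} (2015).

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with
positive slopes and birational stability of orbifold cotangent bundles}, Publ.
Math. IH\'ES \textbf{129} (2019).

\bibitem[Den22]{Den22} Y.~Deng, \emph{On the hyperbolicity of base spaces for
maximally variational families of smooth projective varieties}, J. Eur. Math.
Soc. \textbf{24} (2022).

\bibitem[GR56]{GR56} H.~Grauert and R.~Remmert, \emph{Plurisubharmonische
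Funktionen in komplexen R\"aumen}, Math. Z. \textbf{65} (1956).

\bibitem[Gri70]{Gri70} P.~Griffiths, \emph{Periods of integrals on algebraic
manifolds, III}, Publ. Math. IH\'ES \textbf{38} (1970).

\bibitem[GS69]{GS69} P.~Griffiths and W.~Schmid, \emph{Locally homogeneous
complex manifolds}, Acta Math. \textbf{123} (1969).

\bibitem[HMX18]{HMX18} C.~Hacon, J.~McKernan and C.~Xu, \emph{Boundedness of
moduli of varieties of general type}, J. Eur. Math. Soc. \textbf{20} (2018).

\bibitem[JK11a]{JK11a} K.~Jabbusch and S.~Kebekus, \emph{Families over special
base manifolds and a conjecture of Campana}, Math. Z. \textbf{269} (2011).

\bibitem[JK11b]{JK11b} K.~Jabbusch and S.~Kebekus, \emph{Positive sheaves of
differentials coming from coarse moduli spaces}, Ann. Inst. Fourier
\textbf{61} (2011).

\bibitem[KK08]{KK08} S.~Kebekus and S.~Kov\'acs, \emph{Families of canonically
polarized varieties over surfaces}, Invent. Math. \textbf{172} (2008).

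\bibitem[Kol23]{Kol23} J.~Koll\'ar, \emph{Families of varieties of general
type}, Cambridge Tracts in Math. 231, 2023.

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
algebraic varieties}, Cambridge Tracts in Math. 134, 1998.

\bibitem[Kov96]{Kov96} S.~Kov\'acs, \emph{Smooth families over rational and
elliptic curves}, J. Algebraic Geom. \textbf{5} (1996).

\bibitem[KP17]{KP17} S.~Kov\'acs and Zs.~Patakfalvi, \emph{Projectivity of the
moduli space of stable log-varieties and subadditivity of log-Kodaira
dimension}, J. Amer. Math. Soc. \textbf{30} (2017).

\bibitem[LMB00]{LMB00} G.~Laumon and L.~Moret-Bailly, \emph{Champs
alg\'ebriques}, Springer, 2000.

\bibitem[OAI26]{OAI26} OpenAI, \emph{The reverse logarithmic Kodaira
inequality and additivity}, preprint, September 2026,
\url{https://github.com/openai/math}.

\bibitem[PS17]{PS17} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity
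conjecture for families with maximal variation}, Invent. Math. \textbf{208}
(2017).

\bibitem[Sch73]{Sch73} W.~Schmid, \emph{Variation of Hodge structure: the
singularities of the period mapping}, Invent. Math. \textbf{22} (1973).

\bibitem[Sch12]{Sch12} G.~Schumacher, \emph{Positivity of relative canonical
bundles and applications}, Invent. Math. \textbf{190} (2012).

\bibitem[Taj16]{Taj16} B.~Taji, \emph{The isotriviality of smooth families of
canonically polarized manifolds over a special quasi-projective base}, Compos.
Math. \textbf{152} (2016).

\bibitem[Taj20]{Taj20} B.~Taji, \emph{Birational geometry of smooth families
of varieties admitting good minimal models}, arXiv:2005.01025.

\bibitem[TY15]{TY15} W.-K.~To and S.-K.~Yeung, \emph{Finsler metrics and
Kobayashi hyperbolicity of the moduli spaces of canonically polarized
manifolds}, Ann. of Math. \textbf{181} (2015).

\bibitem[VZ02]{VZ02} E.~Viehweg and K.~Zuo, \emph{Base spaces of
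non-isotrivial families of smooth minimal models}, in: Complex geometry
(G\"ottingen, 2000), Springer, 2002.

\bibitem[Voi02]{Voi02} C.~Voisin, \emph{Hodge theory and complex algebraic
geometry I}, Cambridge Univ. Press, 2002.

\bibitem[WW20]{WW20} C.~Wei and L.~Wu, \emph{Isotriviality of smooth families
of varieties of general type}, arXiv:2001.08360.

\bibitem[WW23]{WW23} C.~Wei and L.~Wu, \emph{Hyperbolicity for log smooth
families with maximal variation}, Int. Math. Res. Not. (2023), no.~1.

\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of
Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math.
\textbf{4} (2000).

\end{thebibliography}
\end{document}
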